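# Least Dissipation and Unavoidable Correlation in Heat Engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipation of a heat engine is the sum of the lags of its parts behind equilibrium and of the correlation between them. We find the least value of this sum, over all Hamiltonians and all drives, for two large $d$-level parts that exchange a given fraction of the entropy $\ln d$. This yields the exact work–efficiency frontier to order $1/\ln d$. Every engine on the frontier must create the same, strictly positive, correlation. As a consequence we disprove the conjecture of Allahverdyan, Johal and Mahler that swapping two degenerate two-level systems always gives the largest work, and we show that it holds asymptotically at fixed temperatures.

## Introduction

An engine with finitely many energy levels cannot deliver work at the Carnot efficiency. How large the loss must be, and where it comes from, are basic questions of quantum thermodynamics.

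We study them in the setting of Campisi and Fazio [1]. A hot part and a cold part, each including its share of the working substance, start in the state

$$\rho=\rho_1\otimes\rho_2,\qquad \rho_i=e^{-\beta_iH_i}/Z_i,\qquad T_1>T_2>0, \tag{1}$$

with $\beta_i=1/T_i$. A cyclic drive takes them to $\rho'=U\rho U^\dagger$ and changes their energies by $\Delta E_i$. The heat input is $Q=-\Delta E_1$, the work output is $W=-\Delta E_1-\Delta E_2$, and $\eta=W/Q$. Extending Ref. [2], Campisi and Fazio showed that the dissipation $\Sigma=\sum_i\beta_i\Delta E_i=D[\rho'\|\rho]$ obeys

$$\Sigma=\beta_2W\left(\eta^C/\eta-1\right)=D_1+D_2+I. \tag{2}$$

Here $\eta^C=1-T_2/T_1$, the relative entropies $D_i=D[\rho_i'\|\rho_i]$ are the lags, and $I$ is the mutual information of $\rho'$. They deduced that $\eta=\eta^C$ forces $W=0$. Equation (2) does not say how small $\Sigma$ can be at given work, or how it must be shared among the three terms.

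We answer both questions when size is the only constraint: each part has at most $d$ levels, and $H_1,H_2,U$ are arbitrary. With $L=\ln d$, $\Delta T=T_1-T_2$ and $s=\beta_1Q$,

$$W=\Delta T\,s-T_2\Sigma,\qquad \eta^C-\eta=\frac{T_2\Sigma}{T_1s}. \tag{3}$$

Since $s\le L$, the natural measure of the load is $f=s/L\in(0,1)$.

Two earlier results bracket the answer at large $d$. Let $S_b$ and $D_b$ be the binary entropy and relative entropy. Reeb and Wolf [3] proved that two $d$-level states with entropy difference $\Delta S$ have relative entropy at least

$$\min_{0\le p,q\le1-1/d}\{D_b(p\|q):\ S_b(p)-S_b(q)+(p-q)\ln(d-1)=\Delta S\}.$$

This is tight for a single lag. Applied to both lags, with $I\ge0$, it gives $\Sigma\ge2V(f)-o(1)$, where $V(f)=\min_aD_b(a+f\|a)$ is the optimal Pinsker function [4].

On the other side, Allahverdyan, Johal and Mahler [5] considered a SWAP between two systems with one ground state and $d-1$ degenerate excited states (see also [6]). At load $f$ and large $d$, its least dissipation is

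$$\Sigma_{\rm SWAP}(f)=2f\ln\frac{1+f}{1-f}.$$

From numerics at $d=3,4,5$ they expected this design to maximise the work for every $d$.

Other studies treat given reservoirs [7,8], erasure with engineered reservoirs [9], bounds based on the state of the working substance [10], or an additional catalyst [11]. To our knowledge the gap between $2V$ and $\Sigma_{\rm SWAP}$ has remained open.

Here we close it. For $0<f<1$ define

$$\Psi(f)=\min_{0<a\le1-\sqrt f}K_f(a),$$

$$K_f(a)=(a^2+f)\ln\frac{a^2+f}{a^2}+\big[(1-a)^2-f\big]\ln\frac{(1-a)^2-f}{(1-a)^2}, \tag{4}$$

and set $\Psi(f)=0$ for $f\le0$. The minimiser $a_f$ will turn out to be unique. Our main result has three parts.

**(i) Bound.** For every $d\ge2$ and every engine,

$$\Sigma=D_1+D_2+I\ \ge\ \Psi\!\left(\frac{s-\Sigma-c}{\ln d}\right),\qquad c=\ln2+\frac1e. \tag{5}$$

**(ii) Sharpness.** For each $f\in(0,1)$ there are engines with

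$$s=fL+O(\sqrt L),\qquad \Sigma=\Psi(f)+O(1/\sqrt L). \tag{6}$$

**(iii) Rigidity.** Along any sequence of engines with $d\to\infty$, $s/L\to f\in(0,1)$ and $\Sigma\to\Psi(f)$,

$$D_1,D_2\to D_b(a_f+f\|a_f),\qquad I\to I_f:=\Psi(f)-2D_b(a_f+f\|a_f)>0. \tag{7}$$

Campisi and Fazio observed in a two-qubit example that correlation is not always a cost. Equation (7) shows that it is necessary for optimal operation.

We prove (i) and (iii) first, then draw the consequences for efficiency and maximum work, and finally construct the engines of (ii).

## Least dissipation in driven bipartite systems

We first solve a problem with two classical bits and then reduce every engine to it.

*Two bits.* Fix $f\in(0,1)$ and put

$$B=\ln\left(1+\frac f{a^2}\right),\qquad A=-\ln\left(1-\frac f{(1-a)^2}\right),\qquad\psi(t)=e^t-1-t.$$

Differentiating Eq. (4) gives

$$K_f'(a)=2\big[(1-a)\psi(-A)-a\psi(B)\big].$$

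At $a_0=(1-f)/2$ we have $A=B=2\ell$, with $\ell=\ln\frac{1+f}{1-f}$. There $K_f(a_0)=\Sigma_{\rm SWAP}(f)$ and $K_f'(a_0)=4(\ell-\sinh\ell)<0$.

If $f<1/4$, then $K_f'(1/2)=\ln\frac{1+4f}{1-4f}-8f>0$. If $f\ge1/4$, then $K_f'\to+\infty$ as $a\to1-\sqrt f$. So $K_f'$ has a zero $a_f$ with

$$\tfrac12(1-f)<a_f<\min\left\{\tfrac12,\,1-\sqrt f\right\}. \tag{8}$$

From now on $A$ and $B$ are evaluated at $a_f$. Set

$$\lambda=A+B,\qquad\alpha=e^B-1=\frac f{a_f^2},\qquad\gamma=1-e^{-A}=\frac f{(1-a_f)^2}.$$

Since $A$ increases with $a$ and $B$ decreases, Eq. (8) gives $A>B>0$. It also gives $\alpha>\gamma>0$.

Let $\pi$ be a product distribution of two bits $\sigma_1\sigma_2$, with $p=\pi(\sigma_1=0)$ and $q=\pi(\sigma_2=1)$. The outcomes $01$ and $10$ have probabilities $u=pq$ and $v=(1-p)(1-q)$. Let $G$ equal $B$ on $01$, $-A$ on $10$, and zero otherwise, and let $\pi^G\propto e^G\pi$ be the tilted distribution. For any distribution $\pi'$, the definition of relative entropy gives

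$$D[\pi'\|\pi]=\langle G\rangle_{\pi'}-\langle G\rangle_\pi-m(p,q)+D[\pi'\|\pi^G], \tag{9}$$

$$m(p,q)=\ln(1+\alpha u-\gamma v)-Bu+Av.$$

The key fact is that *$m$ attains its maximum on $[0,1]^2$ only at $p=q=a_f$.*

To prove it, note that $\sqrt u+\sqrt v\le1$ by the Cauchy–Schwarz inequality, with equality only for $p=q$. Regard $m$ as a function of $(u,v)$ on this region. A displacement in the direction $(\gamma,\alpha)$ leaves the logarithm unchanged and raises $m$ at the rate $A\alpha-B\gamma>0$. Hence every maximiser lies on the curve $u=t^2$, $v=(1-t)^2$, that is, $p=q=t$.

On this curve $dm/dt$ has the sign of the cubic

$$\Gamma(t)=\alpha t+\gamma(1-t)-\big[1+\alpha t^2-\gamma(1-t)^2\big]\big[Bt+A(1-t)\big].$$

Its leading coefficient $(\alpha-\gamma)(A-B)$ is positive, and

$$\Gamma(0)=1-(1+A)e^{-A}>0,\qquad\Gamma(1)=(1-B)e^B-1<0.$$

It therefore has one root in each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, and the middle root is the unique maximiser. At $t=a_f$ the first square bracket equals $1$, so $\Gamma(a_f)=-K_f'(a_f)/2=0$. This proves the claim.

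The maximum value is

$$M=A(1-a_f)^2-Ba_f^2=\lambda f-K_f(a_f), \tag{10}$$

and $M>m(0,1)=0$.

Now take $p=q=a$ in Eq. (9), and obtain $\pi'$ by moving a weight $f'$ from $10$ to $01$. This gives $K_{f'}(a)\ge\lambda f'-M$, strictly unless $a=a_f$. Thus $a_f$ is the unique minimiser in Eq. (4), and $\Psi(f)=\lambda f-M$. Moreover $\Psi$ has a supporting line of slope $\lambda>0$ at every $f$. It is therefore convex, increasing and continuous on $(0,1)$.

*Arbitrary Hamiltonians.* Let $X=-\ln\rho_1$ and $Y=-\ln\rho_2$. These are non-negative functions of the local energies. Write $P,P'$ for the populations of $\rho,\rho'$ in the product energy basis, and $\langle\cdot\rangle,\langle\cdot\rangle'$ for the corresponding averages. Then $s=\langle X\rangle-\langle X\rangle'\le L$.

The vector $P'$ is a doubly stochastic image of $P=e^{-(X+Y)}$. By the rearrangement inequality,

$$\langle\varphi(X+Y)\rangle'\ge\langle\varphi(X+Y)\rangle\quad\text{for every non-decreasing }\varphi. \tag{11}$$

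This is the global passivity of Uzdin and Rahav [12]. It supplies the information that separate bounds on the two lags discard.

Put $x=\min(X/L,1)$ and $y=\min(Y/L,1)$. For each $r\in(0,1)$, read one bit from each part using opposite thresholds:

$$\sigma_1=1\iff x>r,\qquad\sigma_2=1\iff y>1-r.$$

Call the initial and final distributions of these bits $\pi_r$ and $\pi_r'$. The first is a product, with parameters $p_r,q_r$. The thresholds are chosen so that

$$\int_0^1G\,dr=B\min(1-x,y)-A\min(x,1-y)=g(x+y)-\lambda x, \tag{12}$$

where $g(z)=Bz+(A-B)(z-1)_+$. This function is increasing, with slope at most $\lambda$.

By data processing, $\Sigma\ge D[\pi_r'\|\pi_r]$ for every $r$. Inserting Eq. (9) and integrating over $r$ gives

$$\Sigma\ge\lambda\big(\langle x\rangle-\langle x\rangle'\big)+\langle g(x+y)\rangle'-\langle g(x+y)\rangle-M+\varepsilon, \tag{13}$$

with the remainder

$$\varepsilon=\int_0^1\Big\{M-m(p_r,q_r)+D[\pi_r'\|\pi_r^G]\Big\}\,dr\ \ge0. \tag{14}$$

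It remains to undo the truncation. Let $\xi=(X-L)_+$, $\zeta=(Y-L)_+$ and $z=(X+Y)/L$. Then

$$\langle x\rangle-\langle x\rangle'=\frac{s-\langle\xi\rangle+\langle\xi\rangle'}L,\qquad g(z)-\frac\lambda L(\xi+\zeta)\le g(x+y)\le g(z).$$

Equation (11) gives $\langle g(z)\rangle'\ge\langle g(z)\rangle$, so Eq. (13) becomes

$$\Sigma\ge\frac\lambda L\big(s-\langle\xi\rangle-\langle\zeta\rangle'\big)-M+\varepsilon.$$

Each level of part 1 contributes at most $1/(ed)$ to $\langle\xi\rangle$. For part 2, summing over its levels, $\langle e^\zeta\rangle=\sum_j\max(e^{-Y_j},1/d)\le2$. With the Gibbs variational inequality this gives

$$\langle\xi\rangle\le\frac1e,\qquad\langle\zeta\rangle'\le D_2+\ln\langle e^\zeta\rangle\le D_2+\ln2. \tag{15}$$

Since $D_2\le\Sigma$, we conclude that for every engine and every choice of $f\in(0,1)$,

$$\Sigma\ge\lambda\,\frac{s-\Sigma-c}L-M+\varepsilon. \tag{16}$$

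If $s-\Sigma-c\le0$, Eq. (5) is trivial. Otherwise choose $f=(s-\Sigma-c)/L$, which is less than $1$, and use $\lambda f-M=\Psi(f)$. This proves (i).

Only the product form of $\rho$ was used. Equation (5) therefore also holds for $N$ reservoirs divided into two groups of dimension at most $d$. In that case $\Sigma=\sum_i\beta_i\Delta E_i$, and $s$ is the sum of $-\beta_i\Delta E_i$ over the first group.

*Lags and correlation.* Consider any sequence of engines with $\varepsilon\to0$. For each engine choose $r$ so that the integrand of Eq. (14) is at most $\varepsilon$. Since the continuous function $m$ has a unique maximiser, $p_r,q_r\to a_f$. By Pinsker's inequality, $\pi_r'$ then has the same limit as $\pi_r^G$. Writing $a=a_f$, this limit is

$$\pi_*'(01)=a^2+f,\qquad\pi_*'(10)=(1-a)^2-f,\qquad\pi_*'(00)=\pi_*'(11)=a(1-a).$$

The two lags of $\pi_*'$ equal $D_b(a+f\|a)$, and its total relative entropy is $K_f(a)=\Psi(f)$. Its mutual information is therefore $I_f$. It is not a product, because Eq. (8) gives

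$$\pi_*'(01)\pi_*'(10)-\pi_*'(00)\pi_*'(11)=f(1-2a-f)\ne0.$$

Hence $I_f>0$. The bits are read locally, so data processing applies to each term of Eq. (2) separately:

$$\varepsilon\to0\quad\Longrightarrow\quad\liminf D_i\ge D_b(a_f+f\|a_f),\qquad\liminf I\ge I_f. \tag{17}$$

Under the hypotheses of (iii), Eq. (16) forces $\varepsilon\to0$. The three lower bounds in Eq. (17) add up to $\Psi(f)=\lim\Sigma$, so each of them is a limit. This proves (iii).

## Application to heat engines

*The work–efficiency frontier.* Fix $T_1,T_2$ and $f\in(0,1)$. Let $\eta_d(f)$ be the supremum of the efficiency over all engines with $W\ge f\,\Delta T\ln d$. Then

$$\eta_d(f)=\eta^C-\frac{T_2}{T_1}\,\frac{\Psi(f)}{f\ln d}+o\!\left(\frac1{\ln d}\right). \tag{18}$$

Indeed, such engines have $s\ge fL$ by Eq. (3). Equation (16), with $M>0$, then yields

$$\left(1+\frac\lambda L\right)\frac{L\Sigma}s\ge\lambda-\frac{ML+\lambda c}s\ge\frac{\Psi(f)}f-\frac{\lambda c}{fL}.$$

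By Eq. (3) this bounds the efficiency from above. For the converse, use the engines of Eq. (6) at a load $f'>f$, take $d\to\infty$, and let $f'\downarrow f$.

Neither side of the earlier bracket is exact at any load. From $I_f>0$ and $a_f\ne a_0$ we obtain

$$2V(f)<\Psi(f)<\Sigma_{\rm SWAP}(f),\qquad0<f<1. \tag{19}$$

For small $f$, put $a=\frac12-t$, where $0<t<f/2$ by Eq. (8). Then

$$K_f=4f^2+48f^2t^2-\tfrac{128}3f^3t+\tfrac{32}3f^4+O(f^6),$$

whose displayed terms are least at $t=4f/9$. The three functions in Eq. (19) all start as $4f^2$, and their quartic coefficients are $24/27$, $32/27$ and $36/27$.

For $f\to1$, Eq. (8) gives $a_f\sim(1-f)/2$, so that

$$\Psi(f)=2\ln\frac2{1-f}+o(1),\qquad\text{whereas}\qquad2V(f)=2\ln\frac1{1-f}+o(1).$$

At large dissipation, the unavoidable shortfall $1-f$ from full load is thus twice the value suggested by the lags alone.

*Maximum work at close temperatures.* The conjecture of Ref. [5] states that, for two $d$-level systems at any temperatures, the work is maximised by $(d-1)$-fold degenerate excited levels. For such spectra the optimal drive is the SWAP. We now show that the conjecture is false.

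Fix $f\in(0,1)$ and $T_2$, and let $T_1=T_2(1+\lambda/L)$. Then $W/T_2=\lambda s/L-\Sigma$. An engine with $W\ge0$ has $\Sigma\le\lambda$, so Eq. (16) gives

$$W/T_2\le M-\varepsilon+\lambda(\lambda+c)/L.$$

The engines of Eq. (6) reach $W/T_2\to M$. Hence the supremum of $W/T_2$ tends to $M$, and any sequence approaching it has $\varepsilon\to0$. By Eq. (17), such a sequence has $\liminf I\ge I_f>0$.

A SWAP has $I=0$ whatever the spectra. For all large $d$, every SWAP engine therefore falls short of the maximum work by an amount bounded away from zero.

Requiring exactly $d$ levels changes nothing. One can add levels of arbitrarily high energy and let $U$ act trivially on all states involving them. This multiplies $W$, $s$ and $\Sigma$ by a common factor arbitrarily close to $1$.

*Maximum work at fixed temperatures.* For fixed $T_1>T_2$ the conjecture is asymptotically correct. Over all spectra and drives,

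$$\sup W=\Delta T\ln d-\sum_{i=1,2}T_i\ln\frac{e\,\Delta T\ln d}{T_i}+o(1), \tag{20}$$

and the SWAP attains this value up to $o(1)$.

For attainability, take the degenerate two-level spectra. Give the hot ground state weight $a$ and the cold excited level total weight $b$. The SWAP delivers

$$W=(1-a-b)\left[T_1\ln\frac{(d-1)a}{1-a}-T_2\ln\frac{(d-1)(1-b)}b\right].$$

The choice $a=T_1/(\Delta T L)$, $b=T_2/(\Delta T L)$ gives Eq. (20).

For the upper bound, let $S_i$ and $S_i'$ be the entropies of $\rho_i$ and $\rho_i'$. Since $s=S_1-S_1'-D_1$, Eq. (3) reads

$$W=\Delta T(S_1-S_1')-T_1D_1-T_2(D_2+I). \tag{21}$$

We need only consider engines with $W\ge\Delta TL-O(\ln L)$. For them, $L-S_1$, $S_1'$, $D_1$, $D_2$ and $I$ are all $O(\ln L)$. So are $S_2$ and $L-S_2'$, because $S_2'-S_2=S_1-S_1'+I$. Using Eq. (15), the averages

$$\langle X\rangle'=S_1'+D_1,\qquad\langle(L-X)_+\rangle\le L-S_1+\frac1e,\qquad\langle(L-Y)_+\rangle'\le L-S_2'+\ln2$$

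are $O(\ln L)$ as well. Put $R=\sqrt L$ and $\theta=(\ln L)/R$. By Markov's inequality, $P'(X>R)$, $P(X<L-R)$ and $P'(Y<L-R)$ are all $O(\theta)$.

Now define $a=P(X\le R)$ and $b=P(Y\ge L-R)$. Data processing gives $D_1\ge(1-O(\theta))\ln(1/a)-o(1)$, and likewise for $D_2$ and $b$. Since $\theta D_i\to0$,

$$D_1\ge\ln(1/a)-o(1),\qquad D_2\ge\ln(1/b)-o(1). \tag{22}$$

At most $e^R$ levels have $X\le R$, so $S_1\le S_b(a)+aR+(1-a)L$. This implies $a=O(\ln L/L)$, and then

$$S_1\le(1-a)L+o(1). \tag{23}$$

Markov's inequality also gives $b\le S_2/(L-R)=O(\ln L/L)$.

The eigenvalues of $\rho$ with both $X,Y\ge L-R$ are each at most $e^{-2L+2R}$. Their total weight is $b'=b(1-O(\theta))$. Since $\rho'$ has the same spectrum, any subspace of dimension at most $e^{2L-3R}$ carries weight at most $1-b'+e^{-R}$ in $\rho'$.

Apply this to the span of the eigenvectors of $\rho_1'$ with eigenvalue above $e^{-L+3R}$, tensored with part 2. The remaining eigenvalues of $\rho_1'$ must have total weight at least $b'-e^{-R}$. Hence

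$$S_1'\ge(b'-e^{-R})(L-3R)=bL-o(1). \tag{24}$$

Inserting Eqs. (22)–(24) into Eq. (21),

$$W\le\Delta TL(1-a-b)+T_1\ln a+T_2\ln b+o(1).$$

Maximising over $a$ and $b$ proves Eq. (20).

## An optimal engine

We now prove (ii). In the two-bit picture, a SWAP can only interchange the weights of $01$ and $10$. To reach the optimum we must shift them by a prescribed amount $f$. We do so by including in the cold part the harmonic distribution that van Dam and Hayden used to embezzle entanglement [13]. It is counted in the dimension $d$.

Let $a=a_f$, $n=\lceil e^{\sqrt L}\rceil$ and $k=\lfloor d/n\rfloor-1$. Define $\mu_j=1/(jh_n)$ for $j=1,\dots,n$, where $h_n=\sum_{j\le n}1/j\ge\sqrt L$. Choose $H_i=-T_i\ln\rho_i$, with

$$\rho_1={\rm diag}\Big(a,\tfrac{1-a}k,\dots,\tfrac{1-a}k\Big),\qquad\rho_2={\rm diag}\Big(1-a,\tfrac ak,\dots,\tfrac ak\Big)\otimes{\rm diag}(\mu). \tag{25}$$

Both dimensions are at most $d$. Assign the bit $0$ to the first entry of each list and the bit $1$ to its $k$ degenerate entries.

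The sector with bits $01$ or $10$ has weight $w=a^2+(1-a)^2$. Its states are labelled by $\{01,10\}\times\{1,\dots,n\}\times\{1,\dots,k\}$. Within the sector the distribution is $\tau\otimes\mu$ in the first two labels and uniform in the third. The initial and target distributions of the first label are

$$\tau=\frac{\big(a^2,\ (1-a)^2\big)}w,\qquad\tau'=\frac{\big(a^2+f,\ (1-a)^2-f\big)}w,$$

and both have strictly positive entries.

Let $\Pi$ be a permutation that places the $j$th largest entry $\omega_j$ of $\tau\otimes\mu$ at the position of the $j$th largest entry $\omega_j'$ of $\tau'\otimes\mu$. The drive $U$ acts as $\Pi$ on the first two labels of this sector, and as the identity elsewhere.

To compare the two lists we use the counting argument of Ref. [13]. The number of entries of $\tau\otimes\mu$ that are at least $1/(th_n)$ is $\sum_i\min(n,\lfloor\tau_it\rfloor)$. This number never exceeds $t$. For $t=j+1$ with $j\le n$, it is at least $j$. Hence

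$$\omega_j\le\frac1{jh_n}\quad(j\le2n),\qquad\omega_j\ge\frac1{(j+1)h_n}\quad(j\le n),$$

and the same holds for $\omega'$.

For $j\le n$ it follows that $|\omega_j-\omega_j'|\le1/[j(j+1)h_n]$ and $\ln(\omega_j/\omega_j')\le1/j$. For $j>n$ we use $\sum_{j=n+1}^{2n}1/j<1$ and $\omega_j'\ge\tau'_{\min}/(nh_n)$. The permuted distribution $\nu=\Pi(\tau\otimes\mu)$ therefore satisfies

$$\|\nu-\tau'\otimes\mu\|_1\le\frac2{h_n},\qquad D[\nu\|\tau'\otimes\mu]\le\frac{2+\ln(1/\tau'_{\min})}{h_n}. \tag{26}$$

The net weight moved from $10$ to $01$ is $f+O(1/h_n)$. Since $\ln k=L-\sqrt L+O(1)$,

$$s=\big[f+O(1/h_n)\big]\ln\frac{ka}{1-a}=fL+O(\sqrt L).$$

The populations outside the sector do not change, so

$$\Sigma=wD[\nu\|\tau\otimes\mu]=wD[\nu\|\tau'\otimes\mu]+w\Big\langle\ln\frac{\tau'}\tau\Big\rangle_\nu=K_f(a)+O(1/h_n).$$

These are the two estimates of Eq. (6). The drive is a permutation, so the correlation that an optimal engine needs can be entirely classical.

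## Conclusions

We have determined the least sum of lags and correlation for an engine whose two parts have at most $d$ levels. The bound (5) holds for every $d$ and becomes exact when the work is of order $\ln d$. It fixes the work–efficiency frontier (18) and the value of each term in the Campisi–Fazio decomposition on that frontier. Correlation adds to the dissipation, yet engines that avoid it dissipate more. For this reason the SWAP fails to give the maximum work when $T_1/T_2-1=\lambda/\ln d$ and $d$ is large, although it is optimal up to $o(1)$ at fixed temperatures.

The optimal engines use engineered spectra, and we have not constrained the cycle time. Their advantage over the SWAP appears only at large $d$, and we have not located the smallest dimension at which it occurs. The exact frontier for parts of very different size remains open.

## References

[1] M. Campisi and R. Fazio, *Dissipation, correlation and lags in heat engines*, arXiv:1603.05029.

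[2] M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).

[3] D. Reeb and M. M. Wolf, *Tight bound on relative entropy by entropy difference*, arXiv:1304.0036, Theorem 1; see also New J. Phys. **16**, 103011 (2014).

[4] A. A. Fedotov, P. Harremoës and F. Topsøe, IEEE Trans. Inf. Theory **49**, 1491 (2003).

[5] A. E. Allahverdyan, R. S. Johal and G. Mahler, *Work extremum principle: Structure and function of quantum heat engines*, Phys. Rev. E **77**, 041118 (2008), arXiv:0709.4125, Sec. IV.

[6] A. E. Allahverdyan, K. V. Hovhannisyan, A. V. Melkikh and S. G. Gevorkian, Phys. Rev. Lett. **111**, 050601 (2013).

[7] H. Tajima and M. Hayashi, Phys. Rev. E **96**, 012128 (2017).

[8] M. H. Mohammady and A. Romito, *Efficiency of a cyclic quantum heat engine with finite-size baths*, arXiv:1902.09378.

[9] P. Lipka-Bartosik and M. Perarnau-Llobet, *Minimizing dissipation via interacting environments: Quadratic convergence to Landauer bound*, arXiv:2411.00944.

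[10] A. Gabetti, F. Dolcini and D. Girolami, *Information-theoretic bound on thermodynamic efficiency and the generalized Carnot theorem*, arXiv:2604.10762.

[11] M. Łobejko, T. Biswas, P. Mazurek and M. Horodecki, Phys. Rev. Lett. **132**, 260403 (2024).

[12] R. Uzdin and S. Rahav, *Global passivity in microscopic thermodynamics*, Phys. Rev. X **8**, 021064 (2018).

[13] W. van Dam and P. Hayden, Phys. Rev. A **67**, 060302(R) (2003).
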